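\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title{The barrier principle at infinity under an intermediate Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen the barrier principle at infinity of Gama, Lira, Mari and de Medeiros for $\ell$-dimensional varifolds in an $\ell$-mean convex domain $\Omega$ of a complete manifold. Both of their auxiliary conditions on $\partial\Omega$ are removed. When the mean curvature of the varifold is smaller than that of $\partial \Omega$, we also remove the mass growth hypothesis and find the optimal distance estimate. For hypersurfaces, the ambient manifold only needs a lower Ricci bound. In higher codimension the constants depend on the $\ell$-th Ricci curvature, and the $(\ell-1)$-th one is subject to a qualitative condition only.
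\end{abstract}

\tableofcontents

\section{Introduction}

A minimal variety cannot touch from inside the boundary of a domain that is strictly mean convex in the appropriate dimension. This local barrier principle is due to L.P. Jorge and F. Tomi \cite{JT} for smooth submanifolds, and to B. Solomon and B. White \cite{SW,W1} for varifolds. Excluding a contact \emph{at infinity} is a global problem. The results closest to ours are the following.
\begin{itemize}
\item[-] In dimension three, there are the maximum principles at infinity of W.H. Meeks and H. Rosenberg \cite{MR} and the half-space theorem of L. Mazet \cite{Maz}.
\item[-] In Euclidean space, F. Forstneri\v c \cite{For} excluded parabolic minimal submanifolds from $\ell$-convex domains whose boundary has positive reach and is not $\ell$-flat near infinity. J. Ge \cite{Ge} showed that the mean curvature has infimum zero on each component of a disconnected mean convex boundary. T.H. Colding and W.P. Minicozzi \cite{CM} proved that the $n$-th root of the distance from a proper minimal hypersurface of $\R^{n+1}$ is superharmonic on any minimal hypersurface disjoint from it.
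\item[-] For hypersurfaces of a Riemannian manifold, the maximum principle at infinity of J. Espinar and H. Rosenberg \cite{ER} and the avoidance principle of White \cite{W3} assume bounded geometry. The splitting theorem of A. Cucinotta and A. Mondino \cite{CuM} only needs a Ricci bound, but one boundary component must be parabolic and convex.
\item[-] For varifolds of any codimension in a Riemannian manifold, a barrier principle at infinity was proved by E.S. Gama, J.H. Lira, L. Mari and A.A. de Medeiros \cite[Thm. 1]{GLMM}.
\end{itemize}

Our purpose is to improve the last result. For a symmetric $2$-tensor $X$, let $\PP_k^-[X]$ and $\PP_k^+[X]$ be the averages of its $k$ smallest and of its $k$ largest eigenvalues. We write $\Ric^{(k)} \ge -c$ if
\[
\frac1k\sum_{j=1}^k \Sect(\xi\wedge e_j) \ge -c \qquad \text{for all orthonormal } \xi,e_1,\dots,e_k.
\]
This condition becomes weaker as $k$ increases. Besides the natural assumption $\PP_\ell^-[\II_{\partial\Omega}]\ge\Lambda$, the theorem in \cite{GLMM} requires
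\begin{itemize}
\item[(a)] a lower bound on $\PP_{\ell-1}^-[\II_{\partial\Omega}]$;
\item[(b)] that $\partial \Omega$ have locally bounded bending from outwards;
\item[(c)] that $\liminf_{R\to\infty}R^{-2}\log\|\Sigma\|(B_R)<\infty$;
\item[(d)] that $\Ric^{(\ell-1)}\ge -c$, with a constant $c$ that enters the conclusions.
\end{itemize}
Whether (a) and (b) can be dropped is asked in \cite[Remarks 2 and 3]{GLMM}. We remove (a), (b), (c) and weaken (d). Let $B_R$ be the ball of radius $R$ about a fixed origin, and let $K(R)$ be the least $K\ge1$ such that $\Ric^{(\ell-1)}\ge-K$ on $B_R$. Mean curvatures are normalized, and the distance from the empty set is $+\infty$.

\begin{theorem}\label{main}
Let $M^m$ be a complete connected manifold, let $2\le\ell\le m-1$, and let $\Omega\subsetneq M$ be open. Suppose that, for some $c\in\R$ and $\Lambda\ge0$,
\begin{equation}\label{hyp}
\Ric^{(\ell)}\ge-c,\qquad \PP_\ell^-[\II_{\partial\Omega}]\ge\Lambda\quad\text{in the viscosity sense.}
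\end{equation}
Let $\Sigma\neq0$ be an $\ell$-dimensional varifold in $M$ with support in $\Omega$, locally bounded first variation, and mean curvature $\bH\in L^\infty$. If $\ell\le m-2$, assume also that
\begin{equation}\label{extra}
\log K(R)=o(R)\ \text{ in cases $(\mathbb A)$ and $(\mathbb B)$},\qquad \sup_R K(R)<\infty\ \text{ in case $(\mathbb C)$}.
\end{equation}
\begin{itemize}
\item[$(\mathbb A)$] If $\|\bH\|_\infty<\Lambda$ and $\Lambda^2\ge c$, then $\Sigma$ has nonempty boundary and
\begin{equation}\label{equal}
\dist(\spt\|\Sigma\|,\partial\Omega)=\dist(\spt\|\partial\Sigma\|,\partial\Omega).
\end{equation}
\item[$(\mathbb B)$] If $\|\bH\|_\infty<\Lambda$ and $\Lambda^2<c$, then
\begin{equation}\label{sharp}
\dist(\spt\|\Sigma\|,\partial\Omega)\ge\min\left\{\int_{\|\bH\|_\infty}^{\Lambda}\frac{\di s}{c-s^2},\ \dist(\spt\|\partial\Sigma\|,\partial\Omega)\right\}.
\end{equation}
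\item[$(\mathbb C)$] Let $\|\bH\|_\infty=\Lambda$ and $\Lambda^2\ge c$. Suppose that $\Sigma$ is rectifiable, with connected support and multiplicity at least $\theta_0>0$, and that
\begin{equation}\label{para}
\int^\infty\frac{R\,\di R}{\|\Sigma\|(B_R)}=\infty.
\end{equation}
If $\Sigma$ has nonempty boundary, then \eqref{equal} holds. Otherwise, $\dist(\cdot,\partial\Omega)$ is constant on $\spt\|\Sigma\|$.
\end{itemize}
\end{theorem}

\begin{remark}[\textbf{Regularity}]
The viscosity sense (Definition \ref{visc}) is weaker than the barrier sense used in \cite{GLMM}. By \eqref{whiteperp} below, it holds with $\ell=m-1$ and $\Lambda=0$ for the complement of the support of any stationary $(m-1)$-varifold. Thus $(\mathbb C)$ applies to pairs of singular minimal hypersurfaces in any complete manifold with $\Ric\ge0$. In $(\mathbb A)$ and $(\mathbb B)$ we use only property \eqref{white}, so these statements hold for all the $(\ell,h)$-sets of \cite{W2}.
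\end{remark}

\begin{remark}[\textbf{On condition \eqref{extra}}]
We do not know whether \eqref{extra} can be dropped when $\ell\le m-2$. Theorem \ref{exp} shows that, without it, $(\mathbb A)$ and $(\mathbb B)$ can only fail for a varifold that approaches $\partial\Omega$ exponentially fast along some sequence. In particular, it is not needed in these two cases if $\Sigma$ is known to be at positive distance from $\partial\Omega$.
\end{remark}

\begin{remark}[\textbf{On the multiplicity}]
Case $(\mathbb C)$ is stated in the arXiv version of \cite{GLMM} for every rectifiable varifold, but some restriction is necessary. Following an example in \cite{W1}, take $\Omega=\{x_3>0\}\subset\R^3$, enumerate the rationals $q_j\in[1,2]$, and let $\Sigma$ be the sum of the planes $\{x_3=q_j\}$ with multiplicities $2^{-j}$. This varifold is stationary and rectifiable, it has quadratic growth, and its support is a connected slab. Adding a disc in $\{x_3=2\}$ violates \eqref{equal} as well. Theorem \ref{parab} gives the conclusion that holds for arbitrary varifolds.
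\end{remark}

Two examples show that the statement is sharp. The integral in \eqref{sharp} exceeds the bound $(\Lambda-\|\bH\|_\infty)/c$ of \cite{GLMM}, and it is attained. In the hyperbolic space of curvature $-c$, let $s$ be the signed distance from a totally geodesic hyperplane, and fix $0\le s_0<s_1$. Take $\Omega=\{s<s_1\}$, and let $\Sigma$ be the intersection of $\{s=s_0\}$ with a totally geodesic $(\ell+1)$-plane orthogonal to the hyperplane. Then $\Lambda=\sqrt c\tanh(\sqrt c\,s_1)$, $|\bH|=\sqrt c\tanh(\sqrt c\,s_0)$, and both sides of \eqref{sharp} equal $s_1-s_0$.

Next, $\Ric^{(\ell)}$ cannot be replaced by $\Ric^{(\ell+1)}$. Let $t$ be the distance from a pole of $\mathbb S^2$. For small $\eps>0$, the metric $g_{\mathbb S^2}+(1-\eps\cos t)^2g_{\mathbb S^\ell}$ has $\Ric^{(\ell+1)}>0$. The domain $\{t<\pi/4\}$ has strictly convex boundary, yet it contains the totally geodesic sphere $\{t=0\}$.

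\subsection{The smooth case}

Let $r$ and $a$ be the distances from $\partial\Omega$ and from $\Sigma$, and suppose for simplicity that $\Sigma$ is smooth. As in \cite{GLMM}, we look for a function of $r$ that is superharmonic on $\Sigma$. Condition (a) served there to control the Hessian of $r$ on planes that are not orthogonal to $\nabla r$. We show that $\ell$-mean convexity already gives such a control, with a singularity $\frac{\ell-1}{\ell r}$. Since $\frac{\ell-1}{\ell}<1$, this leads to a barrier that behaves like $r^{1/\ell}$ and stays bounded near $\partial\Omega$. For minimal hypersurfaces of Euclidean space, this barrier is the one found in \cite{CM}.

The barrier still involves $\Ric^{(\ell-1)}$. To avoid it, we move off $\Sigma$ and study $a+r$, the function used by A. Kasue \cite{Kas} for manifolds with a compact boundary component. In codimension one, the gradient of $a+r$ is tangent to the bisector $\{a=r\}$, and $a+r$ is superharmonic on the bisector for a natural measure. The bisector meets neither $\Sigma$ nor $\partial\Omega$, even when these are asymptotic, so we can integrate by parts on it without boundary terms.

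The barrier also applies to immersions that are neither proper nor complete. The next statement removes the reach assumption from \cite[Thm. 2.1]{For}, and replaces the flatness condition there with a splitting. Recall that a connected manifold is parabolic if its positive superharmonic functions are constant.

\begin{corollary}\label{cor}
Let $2\le \ell\le m-1$, and let $\Omega\subsetneq\R^m$ be a connected open set with $\PP_\ell^-[\II_{\partial\Omega}]\ge0$ in the viscosity sense. If $\Omega$ contains a parabolic, minimally immersed $\ell$-manifold, then $\Omega=\R^\ell\times\Omega'$ up to a rotation. For $\ell=2$, the same holds if there is a nonconstant conformal harmonic map from a parabolic Riemann surface into $\Omega$.
\end{corollary}

\section{Preliminaries}

We write $\Tr_\W$ for the trace on a subspace $\W$, and $\nabla^\W$ for the projection of the gradient onto it.

\begin{definition}\label{visc}
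We say that $\PP_\ell^-[\II_{\partial\Omega}]\ge\Lambda$ \emph{in the viscosity sense} if the following holds. Let $y\in\partial\Omega$, and let $\psi$ be smooth near $y$, with $\psi(y)=0$, $|\nabla\psi(y)|=1$ and $\{\psi>0\}\subset\Omega$. Then $\Tr_\W\nabla^2\psi(y)\le-\ell\Lambda$ for every $\ell$-plane $\W\perp\nabla\psi(y)$.
\end{definition}

The barrier sense implies this one, by comparing $\{\psi=0\}$ with the supporting hypersurfaces at $y$.

A varifold $\Sigma$ is a Radon measure on the bundle of $\ell$-planes, and $\|\Sigma\|$ is its weight. The measure $\|\partial\Sigma\|$ is the singular part of $\|\delta\Sigma\|$ with respect to $\|\Sigma\|$. Hence
\begin{equation}\label{firstvar}
\int\big(\mathrm{div}^\W Y+\ell\langle\bH,Y\rangle\big)\,\di\Sigma=0
\end{equation}
for every $C^1$ field $Y$ with compact support disjoint from $\spt\|\partial\Sigma\|$.

\medskip
\noindent\textbf{Agreement.} From now on \eqref{hyp} holds and $h:=\|\bH\|_\infty\le\Lambda$. If $c<\Lambda^2$ we replace $c$ with $\Lambda^2$, so that $c\ge\Lambda^2$. We set
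\[
\begin{gathered}
A=\spt\|\Sigma\|,\qquad\Gamma=\spt\|\partial\Sigma\|\subset A,\qquad a=\dist(\cdot,A),\qquad r=\dist(\cdot,M\setminus\Omega),\\
u=a+r,\qquad v=a-r,\qquad d=\inf_Ar,\qquad D=\inf_\Gamma r.
\end{gathered}
\]
The distance from a point $p$ is $\rho_p$, and the distance from the origin is $\rho$. Note that $u>0$ on $M$. If $x\in A$ is nearest to $z$, then $r(x)\le u(z)$. In particular $x\notin\Gamma$ when $u(z)<D$.
\medskip

By \cite[Cor. 2.8]{W2}, if $\psi$ is of class $C^2$ and $\psi|_A$ has a local maximum at $y\in A\setminus\Gamma$, then
\begin{equation}\label{white}
\PP_\ell^-[\nabla^2\psi](y)\le h|\nabla\psi|(y).
\end{equation}
We may apply this to $\psi+k(\psi-\psi(y))^2$ and let $k\to\infty$. This gives
\begin{equation}\label{whiteperp}
\Tr_\W\nabla^2\psi(y)\le\ell h|\nabla\psi|(y)\qquad\text{for some $\ell$-plane }\W\perp\nabla\psi(y).
\end{equation}

The distance $\varrho$ from a closed set is locally semiconcave off that set \cite{MM}, and $\rho_p^2$ is locally semiconcave on $M$. A semiconcave function is twice differentiable almost everywhere, and the singular part of its distributional Hessian is nonpositive. We denote by $\nabla^2$ the pointwise Hessian. Since $|\nabla\varrho|=1$, we have $\nabla^2\varrho(\nabla\varrho,\cdot)=0$ almost everywhere. As in \cite[Sec. 3]{GLMM}, it follows that for a $k$-plane $\W$ with $\sigma=|\nabla^\W\varrho|$,
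\begin{equation}\label{tilt}
\Tr_\W\nabla^2\varrho=\sigma^2\,\Tr_{\W'}\nabla^2\varrho+(1-\sigma^2)\,\Tr_{\W''}\nabla^2\varrho.
\end{equation}
Here $\W'\subset\W''$ are suitable subspaces of $\nabla\varrho^\perp$ of dimensions $k-1$ and $k$, and the last term is absent if $\sigma=1$.

The next lemma carries test functions back along a segment, that is, a minimizing unit speed geodesic. Vectors along a segment are identified by parallel transport.

\begin{lemma}\label{transport}
Let $X$ be closed and $x\notin X$, and let $\gamma:[0,L]\to M$ be a shortest segment from $y\in X$ to $x$. Let $\phi$ be smooth near $x$, with $\phi\le\dist(\cdot,X)$ and equality at $x$. Then $\nabla\phi(x)=\gamma'$ and $\nabla^2\phi(\gamma',\gamma')\le0$.

Moreover, let $J(t)$ be a smooth family of endomorphisms of $\gamma'^\perp$ with $J(0)=I$. There is a smooth $\psi$ near $y$ such that $\psi\le0$ on $X$, $\psi(y)=0$, $\nabla\psi(y)=\gamma'$, and for every $e\perp\gamma'$
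\begin{equation}\label{index}
\nabla^2\phi\big(J(L)e,J(L)e\big)=\nabla^2\psi(e,e)+\int_0^L\Big(|J'e|^2-|Je|^2\,\Sect(\gamma'\wedge Je)\Big)\di t.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eps>0$, the function $L-\eps+\rho_{\gamma(L-\eps)}$ is smooth near $x$ and touches $\phi$ from above. This gives the first claims. Next, put $J\gamma'=\gamma'$, and for small $\xi\in T_yM$ define
\[
\gamma_\xi(t)=\exp_{\gamma(t)}J(t)\xi,\qquad\psi(\exp_y\xi)=\phi(\gamma_\xi(L))-\mathrm{Length}(\gamma_\xi).
\]
If $\exp_y\xi\in X$, then $\psi(\exp_y\xi)\le0$. The derivatives of $\psi$ follow from the first and second variation of length. The second variation has no boundary terms, because the transversal curves are geodesics.
\end{proof}

For $|\tau|\le\sqrt c$, let $j_\tau>0$ solve $j''=cj$ on $[0,\infty)$ with $j(0)=1$, $j'(0)=-\tau$. Set $\lambda_\tau=-j_\tau'/j_\tau$, so that
\[
\lambda_\tau'=\lambda_\tau^2-c,\qquad\lambda_\tau(0)=\tau,\qquad-\sqrt c\le\lambda_\tau\le\tau.
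\]

\begin{proposition}\label{comp}
Let $K\ge0$. The following hold.
\begin{itemize}
\item[(i)] At a.e. point of $\Omega$, $\Tr_\W\nabla^2r\le-k\lambda_\Lambda(r)$ for every $k$-plane $\W\perp\nabla r$ with $k\ge\ell$.
\item[(ii)] At a.e. $x\in\Omega$ such that $\Ric^{(\ell-1)}\ge-K$ on $B_{r(x)}(x)$, every $(\ell-1)$-plane $\W\perp\nabla r$ satisfies
\[
\Tr_\W\nabla^2r\le\frac{\ell-1}{\ell r}+\ell Kr.
\]
\item[(iii)] Let $a(x)>0$ and $u(x)<D$, and let a smooth $\phi$ touch $a$ from below at $x$. Then $|\nabla\phi(x)|=1$, and $\Tr_{\mathcal U}\nabla^2\phi(x)\le-\ell\lambda_{-h}(a(x))$ for some $(\ell+1)$-plane $\mathcal U$.
\item[(iv)] If $2\le k\le m$ and $\Ric^{(k-1)}\ge-K$ on $B_R(p)$, then $\PP_k^+[\nabla^2\rho_p]\le\max\{1,\rho_p^{-1}\}+K$ a.e. on $B_R(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
In (i) and (ii), it suffices to estimate the Hessian of a smooth $\phi$ touching $r$ from below.

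Apply Lemma \ref{transport} with $J=j_\tau I$. If an $\ell$-plane $\W\perp\gamma'$ satisfies $\Tr_\W\nabla^2\psi\le-\ell\tau$, then \eqref{index} gives
\[
j_\tau(L)^2\,\Tr_\W\nabla^2\phi\le-\ell\tau+\ell\int_0^L\big(j_\tau'^2+cj_\tau^2\big)=\ell j_\tau(L)j_\tau'(L).
\]
Thus $\Tr_\W\nabla^2\phi\le-\ell\lambda_\tau(L)$. For $X=M\setminus\Omega$, this applies with $\tau=\Lambda$ to every $\W$. We obtain (i) for $k=\ell$, and then for $k>\ell$ by averaging. For $X=A$, it applies with $\tau=-h$ to the plane given by \eqref{whiteperp}. Taking $\mathcal U=\W\oplus\R\gamma'$ proves (iii).

For (ii), choose an orthonormal basis $e_2,\dots,e_\ell$ of $\W$ and a unit vector $e_1$ orthogonal to $\W$ and to $\gamma'$. Take
\[
Je_1=\varphi_1e_1,\quad Je_i=\varphi_2e_i\ \ (2\le i\le \ell),\qquad\varphi_1=1-\frac tL,\quad\varphi_2=1+\frac t{(\ell-1)L}.
\]
Write $S_i=\Sect(\gamma'\wedge e_i)$. Since $0\le\varphi_1\le\varphi_2$,
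\[
\varphi_1^2S_1+\varphi_2^2\sum_{i=2}^\ell S_i=\varphi_1^2\sum_{i=1}^\ell S_i+(\varphi_2^2-\varphi_1^2)\sum_{i=2}^\ell S_i\ge-\ell K\varphi_2(L)^2.
\]
Now sum \eqref{index} over $e_1,\dots,e_\ell$. The trace of $\nabla^2\psi$ is nonpositive and $\varphi_1(L)=0$, so
\[
\Big(\frac\ell{\ell-1}\Big)^2\Tr_\W\nabla^2\phi\le\frac1L+\frac1{(\ell-1)L}+\ell KL\Big(\frac\ell{\ell-1}\Big)^2.
\]
This is (ii).

Item (iv) is the usual comparison for the distance from a point. Use the second variation with parallel fields multiplied by a function that grows linearly from $0$ to $1$ on the final portion of the segment, of length $\min\{1,\rho_p\}$. It shows that the average of $\nabla^2\rho_p$ on subspaces of $\nabla\rho_p^\perp$ of dimension at least $k-1$ is at most $\max\{1,\rho_p^{-1}\}+K$. Then apply \eqref{tilt}.
\end{proof}

When $h<\Lambda$, we define
\[
T_*=\int_h^\Lambda\frac{\di s}{c-s^2}\in(0,\infty].
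\]
Thus $\lambda_\Lambda>h$ exactly on $[0,T_*)$. For each $0<T<T_*$ there is $\delta>0$ such that
\begin{equation}\label{gap}
\lambda_{-h}(s)+\lambda_\Lambda(t)\ge\delta\qquad\text{if }s,t\ge0,\ s+t\le T.
\end{equation}
Indeed, for $L\le T$ the function $t\mapsto-\lambda_{-h}(L-t)$ solves the same equation as $\lambda_\Lambda$. It is smaller than $\lambda_\Lambda$ at $t=L$, hence on $[0,L]$, and \eqref{gap} follows by compactness.

\section{Construction of the barrier}

For $b\ge0$, consider the increasing concave function
\[
\eta_b(t)=\int_0^ts^{\frac1\ell-1}e^{-bs}\,\di s.
\]

\begin{proposition}\label{barrier}
The function $f=\eta_b(r)$ is locally semiconcave in $\Omega$. Let $K\ge 0$. At a.e. $x\in\Omega$ such that $\Ric^{(\ell-1)}\ge-K$ on $B_{r(x)}(x)$ and $b\ge\ell(Kr(x)+\Lambda)$, it satisfies
\[
\PP_\ell^+[\nabla^2f]+h|\nabla f|\le-\big(\lambda_\Lambda(r)-h\big)\eta_b'(r).
\]
\end{proposition}

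\begin{proof}
Semiconcavity is preserved by composition with a smooth increasing function. Let $\W$ be an $\ell$-plane and $\sigma=|\nabla^\W r|$. We have $\eta_b''/\eta_b'=-\frac{\ell-1}{\ell t}-b$. Therefore, by \eqref{tilt} and Proposition \ref{comp},
\begin{align*}
\frac{\Tr_\W\nabla^2f}{\eta_b'(r)}
&=\sigma^2\Big(\frac{\eta_b''(r)}{\eta_b'(r)}+\Tr_{\W'}\nabla^2r\Big)+(1-\sigma^2)\Tr_{\W''}\nabla^2r\\
&\le\sigma^2(\ell Kr-b)-(1-\sigma^2)\ell\lambda_\Lambda(r).
\end{align*}
The right-hand side is at most $-\ell\lambda_\Lambda(r)$, because $\ell Kr-b\le-\ell\Lambda\le-\ell\lambda_\Lambda(r)$.
\end{proof}

\section{Approximation}

The bending condition was needed in \cite{GLMM} to apply the smoothing theory of R. Greene and H. Wu \cite{GW}. For semiconcave functions, an inequality that holds almost everywhere is enough. We glue the local approximations by the method of R. Richberg \cite{Ric}.

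\begin{lemma}\label{smooth}
Let $f$ be locally semiconcave on an open set $U$. Suppose that
\[
\PP_k^+[\nabla^2f]+h'|\nabla f|\le\beta\qquad\text{a.e. on }U,
\]
where $1\le k\le m$, $h'\ge0$ is a constant and $\beta\in C(U)$. For each compact $E\subset U$, there are smooth functions $f_j$ near $E$ such that, uniformly on $E$,
\[
f_j\to f,\qquad\PP_k^+[\nabla^2f_j]+h'|\nabla f_j|\le\beta+o(1),\qquad|\nabla f_j|\le\|\nabla f\|_{L^\infty(U)}+o(1).
\]
\end{lemma}

\begin{proof}
First work in a relatively compact part of a chart, and write the operator as $\mathcal F(x,Df,D^2f)$. It is convex in the last two variables and nondecreasing in the last one. Moreover, $Df$ is bounded and the eigenvalues of $\nabla^2f$ are bounded above by some $C>0$.

If $x$ is close to $y$, the eigenvalues of a bilinear form with respect to the metrics at $x$ and at $y$ differ by factors in $[1-\eps,1+\eps]$. An eigenvalue $\lambda\le C$ therefore becomes at most $(1-\eps)\lambda+2C\eps$. The Christoffel symbols are continuous, so for a.e. $y$
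\[
\mathcal F\big(x,Df(y),D^2f(y)\big)\le\beta(x)+o(1),\qquad\text{uniformly as }|x-y|\to0.
\]
The Hessian of a mollification of $f$ is at most the mollification of the pointwise Hessian. By Jensen's inequality, the mollifications of $f$ have the three required properties.

Next, take finitely many such sets $U_i\Subset U$ and functions $\chi_i\in C_c^\infty(U_i)$, with $0\le\chi_i\le1$, such that the interiors of the sets $\{\chi_i=1\}$ cover $E$. Given $\sigma>0$, choose mollifications $f^i$ on $U_i$ with $|f^i-f|<\sigma/4$ and with errors at most $\sigma$ in the two inequalities. Set $g_i=f^i-\sigma\chi_i$ on $U_i$, and $g_i=f$ elsewhere.

Let $\mathfrak m$ be the convolution of $\min\{t_1,\dots,t_N\}$ with a smooth probability density supported in $[-\sigma/8,\sigma/8]^N$. It is concave, and its partial derivatives are nonnegative with sum $1$. Put $\tilde f=\mathfrak m(g_1,\dots,g_N)$. Near a point of $E\setminus\spt\chi_i$, the function $g_i$ exceeds some $g_j$ by more than $\sigma/2$, so $\tilde f$ does not depend on $g_i$ there. Hence $\tilde f$ is smooth near $E$. Its gradient is a convex combination of the $\nabla g_i$, and its Hessian is at most the same combination of the $\nabla^2g_i$. All errors are thus $O(\sigma)$.
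\end{proof}

\begin{lemma}\label{test}
Let $f$ be as in Lemma \ref{smooth}, with $k=\ell$ and $h'=h$. If $f|_A$ has a local minimum at $x\in U\cap A\setminus\Gamma$, then $\beta(x)\ge0$.
\end{lemma}

\begin{proof}
The restrictions of $f_j+\rho_x^4$ to $A$ have local minima at points $x_j\to x$. Apply \eqref{white} to $-f_j-\rho_x^4$ at $x_j$, and let $j\to\infty$.
\end{proof}

\section{Maximum principles at infinity for varifolds}

Our first result needs no curvature assumption besides \eqref{hyp}.

\begin{theorem}[\textbf{Maximum principle at infinity}]\label{exp}
If $h<\Lambda$ and $d<\min\{T_*,D\}$, then there is $\eps>0$ such that
\[
\inf_A\,r\,e^{\eps\rho/2}=0.
\]
\end{theorem}

\begin{proof}
Fix $d<T<\min\{T_*,D\}$, and let $\delta$ be as in \eqref{gap}. Set $w=\sqrt{1+\rho^2}$. By \eqref{tilt} and Proposition \ref{comp}, and since $\lambda_\Lambda>0$ on $[0,T]$, we have almost everywhere
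\begin{equation}\label{ellplus}
\PP_{\ell+1}^+[\nabla^2w]\le c+2\ \text{ on }M,\qquad(\ell+1)\PP_{\ell+1}^+[\nabla^2r]\le-\ell\lambda_\Lambda(r)\ \text{ on }\{0<r<T\}.
\end{equation}
For $s,t\ge0$ with $s+t>0$, define
\[
G(s,t)=\log(s+t)+\eps\frac{(s-t)^2}{s+t},\qquad\text{and set}\qquad F=G(a,r)+\eps w.
\]
A direct computation gives
\begin{equation}\label{Gbounds}
\Big|G_s-\frac1{s+t}\Big|\le3\eps,\qquad\Big|G_t-\frac1{s+t}\Big|\le3\eps,\qquad D^2G\le\frac{16\eps}{s+t}\,I.
\end{equation}
Take $\eps$ so small that $G_s,G_t>0$ for $s+t\le T$, and that $F(x_0)<\log T$ for some $x_0\in A$. A further restriction on $\eps$ appears below.

Suppose that $\inf_Are^{\eps\rho/2}>0$. The set $\{F\le F(x_0)\}$ lies in $\{u<T\}$. Comparing each of its points with a nearest point in $A$, we find $F\ge\eps\rho/2-C$ on it. Thus $F$ attains its minimum on a compact set $Z\subset\{u<T\}$.

We claim that $a>0$ and $r>0$ on $Z$. Suppose that $z\in Z$ and $a(z)=0$, and let $\gamma$ be a shortest segment from $z$ to $\partial\Omega$. Then
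\[
F(\gamma(t))\le G(t,r(z)-t)+\eps(w(z)+t)=F(z)-3\eps t+O(t^2),
\]
which is impossible. The case $r(z)=0$ is symmetric.

Let $E\subset\{a>0,\ r>0,\ u<T\}$ be a compact neighbourhood of $Z$. Use Lemma \ref{smooth} and \eqref{ellplus} to approximate $r$ and $w$ on $E$ by smooth $r_j$ and $w_j$. For large $j$, the function $G(a,r_j)+\eps w_j$ attains its minimum $m_j$ on $E$ at an interior point $z_j$. Since $G_s>0$, the equation
\[
G(\phi,r_j)+\eps w_j=m_j
\]
defines a smooth function $\phi$ that touches $a$ from below at $z_j$. Differentiate the equation twice, and take the trace on the plane $\mathcal U$ given by Proposition \ref{comp}(iii). Using \eqref{ellplus}, \eqref{Gbounds} and \eqref{gap}, we get at $z_j$
\[
0\le-\ell\big(G_s\lambda_{-h}(a)+G_t\lambda_\Lambda(r)\big)+\frac{C\eps}u+o(1)\le\frac{-\ell\delta+C'\eps}u+o(1).
\]
The constants $C,C'$ depend only on $\ell,c,T$. If $\eps<\ell\delta/C'$, this is a contradiction for large $j$.
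\end{proof}

In the opposite direction, the barrier gives a local lower bound on $r$.

\begin{proposition}\label{local}
Let $h<\Lambda$ and $D>0$. There is $c_1>0$ such that
\[
r(x)\ge\frac{c_1}{K(\rho(x)+3)}\qquad\text{for every }x\in A.
\]
\end{proposition}

\begin{proof}
Fix $0<T<\min\{T_*,D\}$ and the corresponding $\delta$. Write $K=K(\rho(x)+3)$ and $t=r(x)$. We may assume that $t<\min\{T,1/K\}$. Let $\eta=\eta_b$ with $b=\ell(1+\Lambda)$, and consider
\[
F=\eta(r)+\eta(t)\rho_x^2.
\]
The set $A\cap\{F\le F(x)\}$ is contained in $\overline B_1(x)\cap\{r\le t\}$. Hence $F|_A$ attains its minimum at a point $x'$ of this set, and $x'\notin\Gamma$. By Propositions \ref{barrier} and \ref{comp}(iv), almost everywhere near $x'$ we have
\[
\PP_\ell^+[\nabla^2F]+h|\nabla F|\le-\delta\eta'(r)+(10+4\Lambda)K\eta(t).
\]
Lemma \ref{test} and the concavity of $\eta$ give $\delta\eta'(t)\le(10+4\Lambda)K\eta(t)$. Finally, $\eta(t)\le\ell e^bt\,\eta'(t)$, because $t\le1$.
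\end{proof}

We turn to the case $h=\Lambda$, where we use integral estimates in the tradition of \cite{PRS,GLMM}. We need two lemmas.

\begin{lemma}\label{cutoff}
Assume \eqref{para}, and fix a compact set $E$ and $\eps>0$. There are a finite set $\mathcal R\subset[1/\eps,\infty)$ and $\psi\in C_c^\infty(M)$, with $0\le\psi\le1$, $\psi=1$ on $E$ and $|\nabla\psi|\le\eps$, such that every Radon measure $\nu$ satisfies
\[
\int|\nabla\psi|^2\di\nu\le\eps\max_{R\in\mathcal R}\frac{\nu(B_R)}{\|\Sigma\|(B_{2R})}.
\]
\end{lemma}

\begin{proof}
By \eqref{para}, the numbers $p_i=4^i/\|\Sigma\|(B_{2^{i+2}})$ have infinite sum. Choose smooth cut-offs $\zeta_i$, equal to $1$ on $B_{2^i}$ and supported in $B_{2^{i+1}}$, with $|\nabla\zeta_i|\le2^{1-i}$. Let $P=\sum p_i$ and $\psi=P^{-1}\sum p_i\zeta_i$, where $i_0\le i\le i_1$. The gradients $\nabla\zeta_i$ live on disjoint annuli, so the inequality holds with $\mathcal R=\{2^{i+1}\}$ and constant $4/P$. Choose $i_0$ large, and then $i_1$ large.
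\end{proof}

\begin{lemma}\label{cacc}
Let $f$ be locally semiconcave on an open set $U$, with $\PP_\ell^+[\nabla^2f]+h|\nabla f|\le0$ almost everywhere. Let $0<\tau'<\tau$, and suppose that $f\ge0$ on $A\cap U$ and $f>\tau$ on $\Gamma\cap U$. Let $\psi\in C_c^\infty(M)$ satisfy $A\cap\spt\psi\subset U$. If $g\in C^1(\R)$ vanishes on $[\tau',\infty)$ and $Y$ is a $C^1$ field supported in $\{\psi=1\}$, then
\[
\left|\int g(f)\big(\mathrm{div}^\W Y+\ell\langle\bH,Y\rangle\big)\di\Sigma\right|^2\le\frac{\tau^3}{\tau-\tau'}\int|\nabla\psi|^2\di\|\Sigma\|\int g'(f)^2|Y|^2\di\|\Sigma\|.
\]
\end{lemma}

\begin{proof}
Approximate $f$ by $f_j$ near $A\cap\spt\psi$, and write $y_j=(\tau-f_j)_+$. For large $j$, the field $\psi^2y_j^2\nabla f_j$ vanishes near $\Gamma$. Using it in \eqref{firstvar}, together with $|\bH|\le h$, we obtain
\[
2\int\psi^2y_j|\nabla^\W f_j|^2\di\Sigma\le2\int|\psi|\,y_j^2|\nabla\psi||\nabla^\W f_j|\,\di\Sigma+o(1).
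\]
By Young's inequality,
\[
\int\psi^2y_j|\nabla^\W f_j|^2\di\Sigma\le\tau^3\int|\nabla\psi|^2\di\|\Sigma\|+o(1).
\]
Now \eqref{firstvar}, applied to $g(f_j)Y$, gives
\[
\int g(f_j)\big(\mathrm{div}^\W Y+\ell\langle\bH,Y\rangle\big)\di\Sigma=-\int g'(f_j)\langle\nabla^\W f_j,Y\rangle\,\di\Sigma.
\]
We have $y_j\ge\tau-\tau'$ wherever $g'(f_j)\ne0$. Apply the Cauchy--Schwarz inequality and let $j\to\infty$.
\end{proof}

\begin{theorem}[\textbf{Parabolicity}]\label{parab}
Suppose that $h=\Lambda$, $c=\Lambda^2$, that $\Ric^{(\ell-1)}$ is bounded below, and that \eqref{para} holds. For every Borel set $I\subset(0,D)$, the restriction $\Sigma_I$ of $\Sigma$ to $\{r\in I\}$ has mean curvature $\bH$ and no boundary.
\end{theorem}

\begin{proof}
Let $\Ric^{(\ell-1)}\ge-K$ with $K\ge0$. Fix $0<T<D$, and set $b=\ell(KT+\Lambda)$. Since $\lambda_\Lambda\equiv\Lambda$, Proposition \ref{barrier} shows that $f=\eta_b(\min\{r,T\})$ satisfies the hypotheses of Lemma \ref{cacc} on $U=\Omega$, for every $0<\tau<\eta_b(T)$. By Lemma \ref{cutoff}, $\int|\nabla\psi|^2\di\|\Sigma\|$ can be made arbitrarily small. Hence
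\[
\int g(r)\big(\mathrm{div}^\W Y+\ell\langle\bH,Y\rangle\big)\di\Sigma=0
\]
for every compactly supported $C^1$ field $Y$ and every $g\in C_c^1((0,T))$. For fixed $Y$, this says that a finite signed measure on $(0,T)$ vanishes. So the identity also holds for the indicator function of $I\cap(0,T)$. Let $T\to D$.
\end{proof}

We shall combine this with a standard consequence of the monotonicity formula \cite[\S17]{Sim}. Let $U$ be open and $E\subset U$ compact. There is $t_E>0$, depending only on $E$, $U$ and $h$, with the following property. If $V$ is a rectifiable $\ell$-varifold with no boundary in $U$, mean curvature at most $h$ and multiplicity at least $\theta_0$, then
\begin{equation}\label{density}
\|V\|(B_t(x))\ge\tfrac12\theta_0\omega_\ell t^\ell\qquad\text{for }x\in E\cap\spt\|V\|,\ t\le t_E.
\end{equation}

\section{The hypersurface case}

\begin{theorem}\label{hyper}
Let $\ell=m-1$.
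\begin{itemize}
\item[(i)] If $h<\Lambda$, then $d\ge\min\{T_*,D\}$.
\item[(ii)] Under the assumptions of $(\mathbb C)$, if $d<D$, then $r\equiv d$ on $A$.
\end{itemize}
\end{theorem}

We prepare both proofs at once. Suppose that $d<T<T'<D$, and in case (i) that $T<T_*$. Let $\delta$ be as in \eqref{gap} in case (i), and let $\delta=0$ in case (ii). Put $C_0=\ell\sqrt c$. On $N=\{a>0,\ r>0,\ u<D\}$, Proposition \ref{comp} gives
\begin{equation}\label{lap}
\Delta a\le-\ell\lambda_{-h}(a)\le C_0,\qquad\Delta r\le-\ell\lambda_\Lambda(r).
\end{equation}
These hold almost everywhere, and hence in the sense of distributions, by semiconcavity. Also, almost everywhere on $N$,
\begin{equation}\label{orth}
\langle\nabla u,\nabla v\rangle=0,\qquad\langle\nabla a,\nabla u\rangle\ge0,\qquad\langle\nabla a,\nabla v\rangle=2-\tfrac12|\nabla u|^2\ge0.
\end{equation}

For $\kappa>0$, let $\Theta_\kappa$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\kappa]$ and to $0$ on $[\kappa,\infty)$. Let $\mathcal G=\{|\nabla u|\le1\}$, and define
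\[
\mu_\kappa=|\Theta_\kappa'(v)|\,\mathbf 1_{\{u<T\}}\,\vol,\qquad\nu_\kappa=\mathbf 1_{\mathcal G}\,\mu_\kappa.
\]
Each estimate below concerns a bounded region, and $\kappa$ is taken smaller than half the infimum of $u$ on that region. There, $|v|\le\kappa$ implies $a,r\ge u/4>0$. The constants do not depend on $\kappa$.

\begin{lemma}\label{bisector}
The measures $\mu_\kappa$ and $\nu_\kappa$ have the following properties.
\begin{itemize}
\item[(i)] If $\alpha\ge0$ is Lipschitz, has compact support and vanishes on $\{u\ge T\}$, then
\begin{equation}\label{weak}
\delta\int\alpha\,\di\mu_\kappa\le\int\langle\nabla u,\nabla\alpha\rangle\,\di\mu_\kappa.
\end{equation}
\item[(ii)] For all $R,t>0$,
\begin{equation}\label{flux}
\int_{B_R}\min\{a,t\}\,\di\nu_\kappa\le e^{C_0T}\,\vol\big(\{a\le t,\ u\le T'\}\cap B_{R+T+1}\big).
\end{equation}
\item[(iii)] If $v$ takes both signs on a connected open set $U\Subset\{u<T\}$, then $\liminf_{\kappa\to0}\mu_\kappa(U)>0$.
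\end{itemize}
\end{lemma}

\begin{proof}
For (i), note that $\Delta u\le-\delta$ on $N\cap\{u\le T\}$. Test this with $\alpha|\Theta_\kappa'(v)|$, and use $\langle\nabla u,\nabla v\rangle=0$.

For (ii), choose nonincreasing Lipschitz functions $\zeta_1,\zeta_2$ with values in $[0,1]$. Let $\zeta_1$ pass from $1$ to $0$ on $[R+T,R+T+1]$, and let $\zeta_2$ do so on $[T,T']$. For $\eps>0$, the function
\[
e^{-C_0a}\,\zeta_1(\rho+a)\,\zeta_2(u)\,\Theta_\kappa(v)\,\min\{(a-\eps)_+,t\}
\]
has compact support in $N$, so we can use it to test $\Delta a\le C_0$. The derivative of the exponential cancels the term containing $C_0$. The derivatives of $\zeta_1,\zeta_2$ contribute nonpositive terms, by \eqref{orth} and $\langle\nabla a,\nabla(\rho+a)\rangle\ge0$. Letting $\eps\to0$, we are left with
\[
\int e^{-C_0a}\zeta_1\zeta_2\min\{a,t\}\,|\Theta_\kappa'(v)|\,\langle\nabla a,\nabla v\rangle\,\di\vol\le\vol\big(\{a\le t,\ u\le T'\}\cap B_{R+T+1}\big).
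\]
The integrand is nonnegative, and $\langle\nabla a,\nabla v\rangle\ge1$ on $\mathcal G$. This proves \eqref{flux}.

For (iii), $\Theta_\kappa(v)$ equals $0$ and $1$ on two fixed open subsets of $U$ when $\kappa$ is small. Its gradient has $L^1(U)$ norm at most $2\mu_\kappa(U)$. Apply the Poincar\'e inequality on a smooth connected subdomain meeting both subsets.
\end{proof}

Note that, along a shortest segment from $x\in A$ to $\partial\Omega$, we have $u\le r(x)$ and $v$ changes sign.

\begin{proof}[Proof of Theorem \ref{hyper}(i)]
Suppose that $d<\min\{T_*,D\}$, so that $T$ and $T'$ exist. By \eqref{flux} with $t=T$ and the Bishop--Gromov theorem,
\begin{equation}\label{weighted}
\int_{B_R}u\,\di\nu_\kappa\le Ce^{CR}.
\end{equation}

We first remove the weight $u$. Let $\sigma=\min\{\delta/2,T,1/2\}$ and $\psi=\min\{1,(R+1-\rho)_+\}$, and take $\alpha=(\sigma\psi^2-u)_+$. On $\{\alpha>0\}$,
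\[
\langle\nabla u,\nabla\alpha\rangle\le2\sigma\psi|\nabla u|-|\nabla u|^2\le\sigma^2\psi^2\mathbf 1_{\mathcal G}=\sigma(\alpha+u)\mathbf 1_{\mathcal G}.
\]
Thus \eqref{weak} gives $\int\alpha\,\di\mu_\kappa\le\int_{B_{R+1}}u\,\di\nu_\kappa$. Since $\sigma\le\alpha+u$ on $B_R$, we deduce from \eqref{weighted} that
\begin{equation}\label{unweighted}
\nu_\kappa(B_R)\le Ce^{CR}.
\end{equation}

Next, for $0<\eps<1$ let $q=2\delta/\eps^2$, and take $\alpha=\big(e^{q(T-u-\eps\rho)}-1\big)_+$. On $\{\alpha>0\}\subset B_{T/\eps}$,
\[
\langle\nabla u,\nabla\alpha\rangle\le q(\alpha+1)\big(\eps|\nabla u|-|\nabla u|^2\big)\le\frac\delta2(\alpha+1)\mathbf 1_{\mathcal G}.
\]
By \eqref{weak} and \eqref{unweighted},
\[
\int\alpha\,\di\mu_\kappa\le\nu_\kappa(B_{T/\eps})\le Ce^{CT/\eps}.
\]
Since $d<T$, there are $s>0$ and a set $U$ as in Lemma \ref{bisector}(iii) on which $u\le T-2s$. For small $\eps$ we have $\alpha\ge e^{qs}-1$ on $U$. Letting $\kappa\to0$ gives
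\[
e^{2\delta s/\eps^2}-1\le Ce^{CT/\eps},
\]
with $C$ independent of $\eps$. This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}(ii)]
Here $c=\Lambda^2$, and \eqref{lap} reads $\Delta a\le\ell\Lambda$, $\Delta r\le-\ell\Lambda$. Let $S=\{v=0,\ u<T\}\subset N$. By the observation after Lemma \ref{bisector}, $S$ is nonempty and $\inf_Su\le d$.

\smallskip
\emph{Step 1: an integral estimate.} Fix $R\ge T+2$. For small $t$, every point of the set on the right of \eqref{flux} lies within distance $t$ of
\[
E=A\cap\{r\le T'\}\cap\overline B_{R+T+3/2}.
\]
This set is compact and disjoint from $\Gamma$. By \eqref{density}, a maximal $2t$-separated subset of $E$ has at most $Ct^{-\ell}\|\Sigma\|(B_{2R})$ points when $t$ is small. Hence the volume in \eqref{flux} is at most $Ct\|\Sigma\|(B_{2R})$, where $C=C(m,\theta_0)$. For small $t$ we also have $a\ge t$ on $B_R\cap\spt\,\nu_\kappa$. Therefore
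\[
\nu_\kappa(B_R)\le Ce^{C_0T}\|\Sigma\|(B_{2R}).
\]

Take $\psi$ from Lemma \ref{cutoff} with $\eps T\le1/2$, and use $\alpha=(T\psi-u)_+$ in \eqref{weak}. On $\{\alpha>0\}$,
\[
\langle\nabla u,\nabla\alpha\rangle\le-\tfrac12|\nabla u|^2+\tfrac12T^2|\nabla\psi|^2\mathbf 1_{\mathcal G}.
\]
It follows that
\[
\int_{\{\psi=1\}}|\nabla u|^2\di\mu_\kappa\le T^2\int|\nabla\psi|^2\di\nu_\kappa\le C\eps
\]
for small $\eps$ and then small $\kappa$. Consequently,
\begin{equation}\label{vanish}
\lim_{\kappa\to0}\int_{E'}|\nabla u|^2\di\mu_\kappa=0\qquad\text{for every compact set }E'.
\end{equation}

\smallskip
\emph{Step 2: the segments issuing from $S$ line up.} For $z\in S$, let $\mathcal A_z$ and $\mathcal B_z$ be the sets of initial directions of the shortest segments from $z$ to $A$ and to $\partial\Omega$. They are compact. They are disjoint, because $a(z)=r(z)$ and $A\cap\partial\Omega=\varnothing$. By the first variation formula, uniformly for unit vectors $\xi$,
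\begin{equation}\label{expansion}
\begin{aligned}
a(\exp_zt\xi)&=a(z)-t\cos\angle(\xi,\mathcal A_z)+o(t),\\
r(\exp_zt\xi)&=r(z)-t\cos\angle(\xi,\mathcal B_z)+o(t).
\end{aligned}
\end{equation}
In particular, $v$ takes both signs in every ball about $z$. By \eqref{vanish} and Lemma \ref{bisector}(iii), there are points $z_j\to z$ at which $u$ is differentiable and $\nabla u(z_j)\to0$. Semiconcavity then gives $u(z')\le u(z)+C\,\dist(z,z')^2$ for $z'$ near $z$, with a locally uniform constant. Exchanging the two points, we obtain
\begin{equation}\label{flat}
|u(z)-u(z')|\le C\,\dist(z,z')^2\qquad\text{for nearby }z,z'\in S.
\end{equation}

Let $2\beta\in(0,\pi]$ be the least angle between $\mathcal A_z$ and $\mathcal B_z$. Let $\xi(\tau)$, $|\tau|\le\beta$, be a unit speed arc from $\mathcal A_z$ to $\mathcal B_z$ that realizes it. The angles from $\xi(\tau)$ to the two sets are $\beta+\tau$ and $\beta-\tau$. For each small $t$, there is $\tau$ such that $z'=\exp_zt\xi(\tau)$ lies in $S$, since $v$ changes sign along the arc. By \eqref{expansion},
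\[
u(z')=u(z)-2t\cos\beta\cos\tau+o(t)\le u(z)-2t\cos^2\beta+o(t).
\]
In view of \eqref{flat}, $2\beta=\pi$. Thus $\mathcal A_z=\{p(z)\}$ and $\mathcal B_z=\{-p(z)\}$ for some unit vector $p(z)$.

\smallskip
\emph{Step 3: $S$ is smooth.} Choose coordinates at $z\in S$ whose vertical axis points along $p(z)$. Limits of shortest segments are shortest segments. So, in a small box, $a$ decreases and $r$ increases along vertical lines at rate at least $1/2$. Hence $S$ is a Lipschitz graph there. By \eqref{flat}, $u$ equals a constant $2t_0$ on this graph, and $S=\{a=t_0\}=\{r=t_0\}$ in the box.

Let $z'$ be close to $z$ and above $S$. A shortest segment from $z'$ to $\partial\Omega$ reaches $S$ after length $r(z')-t_0$. Thus $a(z')\ge t_0-(r(z')-t_0)$, that is, $u(z')\ge2t_0$. The same holds below $S$, exchanging $a$ and $r$. So the superharmonic function $u$ has a local minimum at $z$, and is constant near $z$. It follows that $\Delta r=-\ell\Lambda$ near $z$. Therefore $r$ is smooth there, and $S$ is a smooth hypersurface with unit normal $p=\nabla r$.

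\smallskip
\emph{Step 4: a parallel hypersurface contained in $A$.} Let $S'$ be a component of $S$. Then $u=2t_0<T$ is constant on $S'$, and $S'$ is closed in $M$. Set $\Phi(z,t)=\exp_z(tp(z))$ for $z\in S'$. For $0\le t\le t_0$ we have $a(\Phi(z,t))=t_0-t$. These geodesics therefore minimize the distance from $S'$, and have no focal points before $t_0$.

For $t<t_0$, the function $a$ is thus smooth near $\Phi(z,t)$. Let $B(t)$ be the restriction of $-\nabla^2a$ to $\nabla a^\perp$, and $\vartheta=\Tr B/\ell$. The Riccati equation gives
\[
\vartheta'\le\Lambda^2-\frac{|B|^2}\ell\le\Lambda^2-\vartheta^2,\qquad\vartheta(0)=-\Lambda.
\]
Hence $\vartheta\le-\Lambda$. On the other hand, $\Delta a\le\ell\Lambda$ means that $\vartheta\ge-\Lambda$. So equality holds throughout, and $B=-\Lambda I$. The Jacobi fields of $\Phi$ are then parallel fields multiplied by $e^{-\Lambda t}$, and $\Phi$ is a local diffeomorphism also at $t=t_0$.

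The set $A'=\Phi(S'\times\{t_0\})\subset A$ is closed, and $r\le2t_0$ on it. In particular it is disjoint from $\Gamma$. Near a point $x=\Phi(z,t_0)$, use $\Phi$ to define the smooth function $s=t-t_0$. In a small neighbourhood $U$ of $x$,
\[
|\nabla s|=1,\qquad\Delta s\le-\ell\Lambda,\qquad\{s=0\}\subset A',\qquad A\cap U\subset\{s\ge0\}.
\]
The second property follows from the Riccati inequality, continued past $t_0$.

\smallskip
\emph{Step 5: $A'$ is open in $A$.} We use the strong maximum principle of \cite{SW} and \cite[Thms. 4(1) and 7(1)]{W1}. Suppose that a varifold of codimension one, with no boundary and mean curvature at most $\Lambda$, lies in a smooth domain whose boundary is connected and has inward mean curvature at least $\Lambda$. If its support meets that boundary, then it contains it.

By \eqref{tilt}, for large $k$ the function $f=1-e^{-ks}$ satisfies $\PP_\ell^+[\nabla^2f]+\Lambda|\nabla f|\le0$ near $x$. Let $g_0$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Apply Lemma \ref{cacc} with $g(t)=g_0(t/\tau)$, $\tau'=\tau/2$, and a fixed $\psi$ equal to $1$ near $x$. The right-hand side is at most
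\[
C\,\|\Sigma\|\big(\{0<f<\tau\}\cap\spt Y\big),
\]
which tends to $0$ with $\tau$. So, near $x$, the restriction of $\Sigma$ to $\{s=0\}$ has mean curvature $\bH$ and no boundary. By subtraction, the same is true of the restriction $V$ of $\Sigma$ to $\{s>0\}$.

If $x\in\spt\|V\|$, the strong maximum principle shows that $\spt\|V\|$ contains a neighbourhood of $x$ in $\{s=0\}$. Then \eqref{density}, applied to disjoint small balls centred on this hypersurface, gives $\|V\|(\{s=0\})>0$. This contradicts the definition of $V$. Hence $A\subset\{s=0\}\subset A'$ near $x$.

\smallskip
Since $A$ is connected, $A=A'$, and so $r\le2t_0$ on $A$. This holds for every component $S'$ of $S$. Therefore $r\le\inf_Su\le d$ on $A$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $h<\Lambda$. We claim that $d\ge\min\{T_*,D\}$. For $\ell=m-1$ this is Theorem \ref{hyper}(i). Let $\ell\le m-2$, and suppose that the claim fails. Theorem \ref{exp} gives $\eps>0$ such that $\inf_Are^{\eps\rho/2}=0$. But Proposition \ref{local} gives
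\[
r\,e^{\eps\rho/2}\ge\frac{c_1e^{\eps\rho/2}}{K(\rho+3)}\qquad\text{on }A,
\]
and the right-hand side is bounded away from zero by \eqref{extra}. This proves the claim, which in case $(\mathbb B)$ is \eqref{sharp}. In case $(\mathbb A)$ we have $T_*=\infty$, so $d\ge D$. Since $d<\infty$ and $\Gamma\subset A$, we conclude that $\Gamma\ne\varnothing$ and $d=D$.

For $(\mathbb C)$, it suffices to show that $d<D$ implies $r\equiv d$ on $A$, since this forces $\Gamma=\varnothing$. For $\ell=m-1$ this is Theorem \ref{hyper}(ii). Let $\ell\le m-2$, and let $E\subset A$ be compact. Suppose that $r$ takes $n$ distinct values less than $D$ on $E$, and choose disjoint open intervals $I_1,\dots,I_n\subset(0,D)$ about them. By Theorem \ref{parab} and \eqref{density}, each $\Sigma_{I_i}$ has mass at least $\frac12\theta_0\omega_\ell t_E^\ell$ in the $t_E$-neighbourhood of $E$. Thus $n$ is bounded in terms of $E$. It follows that $r(A)\cap(0,D)$ is countable. Since $r(A)$ is an interval with infimum $d<D$, it is a single point.
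\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Proposition \ref{barrier}, with $c=\Lambda=h=K=b=0$, gives $\PP_\ell^+[\nabla^2r^{1/\ell}]\le0$ almost everywhere in $\Omega$. Let $\varphi$ be a minimal immersion of an $\ell$-manifold into $\Omega$, or a conformal harmonic map if $\ell=2$. By Lemma \ref{smooth} and the chain rule, $r^{1/\ell}\circ\varphi$ is superharmonic. If the source is parabolic, $r\circ\varphi$ is therefore constant.

We now translate the image, as in \cite{For}. Let $P$ be the image of $\varphi$, translated so as to contain $0$, and let
\[
\Omega_0=\{z\in\Omega:z+P\subset\Omega\}\ne\varnothing.
\]
If $z\in\Omega_0$, then $r\equiv r(z)$ on $z+P$, and hence $B_{r(z)}(z)\subset\Omega_0$. So $\Omega_0$ is open and closed in $\Omega$, and $\Omega_0=\Omega$. Thus, for each $e\in P$, we have $\Omega+e\subset\Omega$ and $r(z+e)=r(z)$ on $\Omega$. The set $\Omega+e$ then contains $B_{r(z)}(z)$ for each of its points $z$, so it equals $\Omega$ as well.

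The translations that preserve $\Omega$ are those that preserve $r$, and they form a closed subgroup of $\R^m$. Its identity component is a linear subspace that contains the connected set $P$. Hence it has dimension at least $\ell$.
\end{proof}

\end{document}
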